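\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,text={6.5in,9.5in},centering]{geometry}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Hypothesis}{Hypothesis}[section]
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}{Corollary}[section]
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\interior}{\operatorname{int}}
\newcommand{\ri}{\mathrm i}

\title{Nonreversible Homoclinic Snaking in Arbitrary Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Near heteroclinic cycles between an equilibrium $E$ and a periodic orbit $P$, the homoclinic orbits to $E$ may form unbounded snaking curves or closed curves (isolas). We decide between the two for generic two-parameter families in $\R^n$, with arbitrary Morse indices and Floquet multipliers. A regular loop of cycles generates exactly $w$ snaking curves, where $w$ is the winding number of the phase difference of the two connections, and it generates isolas if $w=0$. For nonorientable $P$ the number $w$ is even. Without any transversality, a nonzero degree still forces snaking that is stable under perturbation. In the setting of Knobloch, Rie{\ss} and Vielitz we prove that this condition is also necessary. Finally, a model equation shows that every $w$ occurs, and that necessity fails in general.
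\end{abstract}

\noindent{\bf Keywords.} homoclinic snaking, isolas, heteroclinic cycle, winding number, mapping degree

\section{Introduction}

This paper concerns the global continuation of homoclinic orbits in two-parameter families of ordinary differential equations that need not be reversible or conservative. Let $E$ be a hyperbolic equilibrium and $P$ a hyperbolic periodic orbit. An {\sl EtoP cycle} is formed by an orbit from $E$ to $P$, the EtoP connection, and an orbit from $P$ to $E$, the PtoE connection. A {\sl one-homoclinic orbit} follows such a cycle once, and on its way it may stay near $P$ for a long time. If this flight time is unbounded along a single continuation curve, one speaks of {\sl homoclinic snaking}. Closed continuation curves are called {\sl isolas}.

Snaking in systems without structure was computed for a laser model in \cite{KrR}, explained geometrically in \cite{CKKOR}, and proved by Knobloch, Rie{\ss} and Vielitz \cite{KRV}. Their main result, \cite[Theorem~2.1]{KRV}, is set in $\R^3$. The EtoP connection is assumed to exist along the $\lambda_2$-axis and to split with nonzero speed. The PtoE connections are assumed to form a regular graph $\lambda_2=z(\varphi)$, with nondegenerate folds, over the angle $\varphi$ at which they leave $P$. Further, the angle at which the EtoP connection arrives must vary with $\varphi$ at a rate of at most $q<1$. The conclusion is that the one-homoclinic orbits lie on one snaking curve. Negative Floquet multipliers and one scenario with isolas are covered by separate theorems with their own hypotheses. Higher dimensions are not treated.

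We remove these restrictions. In a generic two-parameter family the EtoP cycles form curves, whatever the dimensions of the invariant manifolds are. Each cycle has a {\sl phase}, namely the difference of the angles at which its connections leave and reach $P$. Our main result, Theorem~\ref{t:main}, describes all one-homoclinic orbits with large flight time near a closed curve of cycles. If the phase winds $w\ge1$ times along this curve, they lie on exactly $w$ snaking curves. If $w=0$, they lie on isolas. The only assumption on the curve is the generic one that it is cut out transversally. If $P$ is nonorientable, then $w$ is even, cf.\ Theorem~\ref{t:parity}.

Next we drop transversality. We attach an index to a compact isolated set of cycles, and we show that a nonzero index forces snaking which survives all small deformations of the family, cf.\ Theorem~\ref{t:index}. It is natural to ask for the converse. We prove it, in any dimension, for the geometry of \cite{KRV}, assuming nothing about the PtoE connections except that they form an isolated continuum. Snaking is then stable if and only if $W^u(P)$ passes through $W^s(E)$, cf.\ Theorem~\ref{t:iff}. In general the converse is false, cf.\ Theorem~\ref{t:counter}. The theorems of \cite{KRV}, with the expansion of the snaking curve, are recovered in Corollary~\ref{c:exp}.

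The idea that a winding number separates snakes from isolas is not ours. For reversible conservative systems in $\R^4$ it was developed by Aougab et al.\ \cite{ABC}, who build on \cite{BKLSW} and also discuss orientability. Sandstede \cite{San} formulated it for loops of regular fronts in reversible systems in $\R^4$, and such loops were verified with computer assistance in \cite{BDL}. These results use the reverser to construct symmetric orbits from a single front. Without reversibility, Rademacher \cite{Rad05} used a winding number to count the homoclinic curves that bifurcate from a codimension-two EtoP cycle in $\R^n$. In our language this concerns a loop on which the parameter is constant. Local results near individual cycles in $\R^n$ are given in \cite{Rad05,Rad10,KR}. For nonreversible perturbations of reversible snaking we refer to \cite{SX,KV,Vie}. As in \cite{BKLSW,KRV}, we couple solutions of a Shilnikov problem near $P$ to the invariant manifolds of $E$. The degree argument is the continuation principle of Leray and Schauder \cite{LS}. We are not aware of earlier snaking theorems for such cycles that dispense with transversality.

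Section~\ref{s:setup} contains the setting and the main theorems, and Section~\ref{s:ana} the analysis of regular loops. Orientability is the subject of Section~\ref{s:neg}, and degenerate sets of cycles that of Section~\ref{s:deg}. In Section~\ref{s:one} we return to the geometry of \cite{KRV}. The examples are given in Section~\ref{s:model}.

\section{Setup and main results}\label{s:setup}

Let $X\subset\R^n$ be open, $n\ge3$, and let $Q=J_1\times J_2$ be a closed rectangle. We study a $C^\infty$ family
\begin{equation}\label{e:sys}
\dot x=f(x,\lambda),\qquad x\in X,\quad\lambda=(\lambda_1,\lambda_2)\in Q .
\end{equation}

\begin{Hypothesis}\label{h:gen}
There are a hyperbolic equilibrium $E$ and a hyperbolic periodic orbit $P$, both depending smoothly on $\lambda\in Q$, with
\[
\dim W^u(E)=k,\qquad\dim W^s(P)=n_s+1,\qquad\dim W^u(P)=n_u+1 ,
\]
where $1\le k\le n-1$, $n_s,n_u\ge1$ and $n_s+n_u=n-1$.
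\end{Hypothesis}

Fix $\alpha>0$ such that $|\ln|\mu||>2\pi\alpha$ for all nontrivial Floquet multipliers $\mu$ of $P$ and all $\lambda$. Throughout, $\eta\in(0,\alpha)$ is arbitrary. We call $P$ {\sl orientable} if the product of its unstable multipliers is positive.

\begin{Lemma}\label{l:coord}
After multiplying $f$ by a positive smooth function, its flow $F^t_\lambda$ is complete, and near $P$ there are coordinates $(\varphi,v)=(\varphi,v^s,v^u)\in\R\times\R^{n_s}\times\R^{n_u}$, smooth in $\lambda$ and subject to
\begin{equation}\label{e:ident}
(\varphi+2\pi,v^s,v^u)\sim(\varphi,\iota v^s,\iota v^u),
\end{equation}
in which \eqref{e:sys} takes the form
\begin{equation}\label{e:nf}
\dot\varphi=1,\qquad\dot v^s=A^s(\varphi,v,\lambda)v^s,\qquad\dot v^u=A^u(\varphi,v,\lambda)v^u ,
\end{equation}
with $\langle A^sy,y\rangle\le-\alpha|y|^2$ and $\langle A^uy,y\rangle\ge\alpha|y|^2$. Here $\iota$ is the identity if $P$ is orientable. Otherwise $\iota$ changes the sign of the first coordinate.
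\end{Lemma}

We write $\chi_\lambda$ for the map from coordinates to $X$. For a small $\delta>0$ let $\cB=\{|v^s|\le\delta,\,|v^u|\le\delta\}$, and put
\[
\Sigma^{in}=\cB\cap\{|v^s|=\delta\},\quad\Sigma^{out}=\cB\cap\{|v^u|=\delta\},\quad
S^{in}=\Sigma^{in}\cap\{v^u=0\},\quad S^{out}=\Sigma^{out}\cap\{v^s=0\}.
\]
By \eqref{e:nf}, each orbit in $W^s(P)\setminus P$ meets $S^{in}$ exactly once, and each orbit in $W^u(P)\setminus P$ meets $S^{out}$ exactly once. Flowing out small spheres in the local invariant manifolds of $E$ gives smooth parametrisations $e^u(\xi,\lambda)$ of $W^u(E)\setminus E$ and $e^s(\zeta,\lambda)$ of $W^s(E)\setminus E$, with $\xi\in\R^k\setminus0$ and $\zeta\in\R^{n-k}\setminus0$. The manifold
\[
M=\interior Q\times(\R^k\setminus0)\times S^{in}\times S^{out}\times(\R^{n-k}\setminus0)
\]
has dimension $2n+1$. For $p=(\lambda,\xi,a,b,\zeta)\in M$ we define
\begin{equation}\label{e:Phi}
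\Phi(p)=\big(e^u(\xi,\lambda)-\chi_\lambda(a),\ e^s(\zeta,\lambda)-\chi_\lambda(b)\big)\in\R^{2n},\qquad
\theta(p)=\varphi(b)-\varphi(a)\in S^1=\R/2\pi\Z .
\end{equation}
The zeros of $\Phi$ correspond bijectively to the EtoP cycles, and $\theta$ is their {\sl phase}.

Consider a homoclinic orbit that enters $\cB$ at $e^u(\xi,\lambda)$, stays in $\cB$ for the time $T$, and leaves at $e^s(\zeta,\lambda)$. Replacing $v^u$ by zero at the entry point and $v^s$ by zero at the exit point gives $a\in S^{in}$ and $b\in S^{out}$, and hence a point $p\in M$. We call the orbit {\sl one-homoclinic with data $(p,T)$}. If $p$ is close to a zero of $\Phi$, the orbit follows that cycle once. For $p$ in a compact set, the time spent in $\cB$ before the entry and after the exit is bounded. So for large $T$ the passage in question is the longest visit to $\cB$, and the orbit determines its data. We identify the two and write
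\[
\cH(U,T_0)=\{\text{one-homoclinic orbits }(p,T):\ p\in U,\ T\ge T_0\}.
\]
An {\sl isolating neighbourhood} is a connected open set $U\subset M$ with compact closure such that $\Phi\ne0$ on $\partial U$. The compact set $K=\Phi^{-1}(0)\cap U$ is then called an {\sl isolated set of cycles}.

A {\sl regular loop} is a compact component $K$ of $\Phi^{-1}(0)$ along which $D\Phi$ is onto. Equivalently, the manifolds
\[
\bigcup_\lambda W^u(E)\times W^s(E)\times\{\lambda\}\qquad\text{and}\qquad\bigcup_\lambda W^s(P)\times W^u(P)\times\{\lambda\}
\]
meet transversally in $X\times X\times Q$ along these cycles. Folds of either connection are allowed. A regular loop is a circle. Let $c:\R/\Z\to K$ be a diffeomorphism, and let $\Theta:\R\to\R$ be a lift of $\theta\circ c$. Then
\[
\Theta(r+1)=\Theta(r)+2\pi w
\]
for an integer $w$, the {\sl winding number}. We orient $K$ so that $w\ge0$. Moving the sections changes $\theta$ by a continuous real function, which does not affect $w$. Put $\tau^j(r)=\Theta(r)+2\pi j$ for $j\in\Z$.

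\begin{Theorem}\label{t:main}
Assume Hypothesis~\ref{h:gen}, and let $K$ be a regular loop with winding number $w$. Then there are an isolating neighbourhood $U$ of $K$, a constant $T_0$, and smooth curves $H^j(r)=(p^j(r),T^j(r))$, defined where $\tau^j(r)>T_0$, with the following properties.
\begin{enumerate}
\item Each $H^j(r)$ is a one-homoclinic orbit, and every element of $\cH(U,T_0+1)$ is of this form. Moreover, $H^j(r)=H^{j'}(r')$ if and only if $(r',j')=(r+i,j-iw)$ for some $i\in\Z$.
\item In a fixed Euclidean embedding of $M$,
\[
p^j(r)=c(r)+O(e^{-\eta\tau^j(r)}),\qquad T^j(r)=\tau^j(r)+O(e^{-\eta\tau^j(r)}),
\]
and each derivative of the remainders satisfies an estimate of the same order.
\item If $w\ge1$, all one-homoclinic orbits with $p\in U$ and large flight time lie on the $w$ disjoint snaking curves $H^0,\dots,H^{w-1}$. Along each of them $T\to\infty$ as $r\to\infty$, and $p$ accumulates at every point of $K$.
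\item If $w=0$, these orbits lie on the disjoint isolas $H^j$, $j\gg1$, and $p^j\to c$ as $j\to\infty$.
\end{enumerate}
\end{Theorem}

Let $\Lambda(r)$ and $\Lambda^j(r)$ be the parameter values belonging to $c(r)$ and $H^j(r)$. The next lemma describes the turning points. It extends \cite[Lemma~2.3]{KRV}, which needs $q<1/2$.

\begin{Lemma}\label{l:shape}
Suppose that all critical points of $\Lambda_2$ are nondegenerate. Where $\tau^j$ is large, $\Lambda^j_2$ has exactly one critical point near each of them and no others. These critical points are nondegenerate, and their positions and values differ from those of $\Lambda_2$ by $O(e^{-\eta\tau^j})$.
\end{Lemma}

Now let $U$ be any isolating neighbourhood, with set of cycles $K$. The winding numbers of $\theta$ along the closed paths in $U$ form a group $m\Z$, where $m=m(U)\ge0$. If $U$ is orientable, we define, up to sign,
\[
\ind K=\deg\big((\Phi,\theta),U,(0,\theta_0)\big)\in\Z .
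\]
This Brouwer degree does not depend on $\theta_0\in S^1$. We show in Section~\ref{s:neg} that $U$ is orientable if and only if $P$ is orientable or $m$ is even, and that this is always so for $n=3$. For a tubular neighbourhood of a regular loop, $|\ind K|=m=w$.

We say that $K$ {\sl snakes} if, for every $T_0$, the flight time is unbounded on some connected subset of $\cH(U,T_0)$. A {\sl deformation} is a smooth family $f_\varepsilon$ with finitely many further parameters $\varepsilon$ and $f_0=f$. The constructions above extend smoothly to small $\varepsilon$, with the same $M$ and $\theta$. We say that $K$ {\sl snakes stably} if, for every deformation and all sufficiently small $\varepsilon$, the cycles of $f_\varepsilon$ in $U$ snake.

\begin{Theorem}\label{t:index}
Assume Hypothesis~\ref{h:gen}, and let $U$ be an isolating neighbourhood.
\begin{enumerate}
\item If $m=0$, then $K$ does not snake.
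\item If $U$ is orientable and $\ind K\neq0$, then $m\ge1$ and $K$ snakes stably. More precisely, for all large $T_0$ the set $\cH(U,T_0)$ contains $m$ disjoint closed connected sets, on each of which $T$ takes every value in $[T_0,\infty)$. The same holds for small deformations.
\item There is a deformation such that, for almost all small $\varepsilon$, the cycles of $f_\varepsilon$ in $U$ form finitely many regular loops.
\end{enumerate}
\end{Theorem}

By (iii), Theorem~\ref{t:main} describes the generic situation completely.

\section{Snaking analysis}\label{s:ana}

We first construct the coordinates and solve the Shilnikov problem in $\cB$. Then we derive the coupling equation and prove Theorem~\ref{t:main}.

\begin{proof}[Proof of Lemma~\ref{l:coord}]
Choose an angle $\varphi$ on a tubular neighbourhood of $P$. Multiply $f$ by a positive function that equals $1/\dot\varphi$ near $P$ and makes the flow complete. The linearised flow $\Psi^t$ on the normal bundle has stable and unstable subbundles, which are smooth over $S^1\times Q$. Take $\alpha'>\alpha$ close to $\alpha$, and take $t_*$ large. On the stable bundle, the Euclidean norm $\|y\|^2=\int_0^{t_*}e^{2\alpha't}|\Psi^ty|^2dt$ satisfies $\frac d{dt}\|\Psi^ty\|^2\le-2\alpha'\|\Psi^ty\|^2$. The unstable bundle is treated in the same way in backward time.

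A Euclidean vector bundle over $S^1\times Q$ has an orthonormal frame that is periodic if the bundle is orientable, and periodic up to the sign of its first vector otherwise. Our two bundles are of the same type, since their sum is orientable. This gives coordinates with \eqref{e:ident}. In them the local stable and unstable manifolds of $P$ are smooth graphs, tangent to the subbundles. After subtracting these graphs, $\{v^s=0\}$ and $\{v^u=0\}$ are invariant, which gives the form \eqref{e:nf}. The inequalities hold with $\alpha'$ at $v=0$, and hence with $\alpha$ nearby.
\end{proof}

Results like the following are classical, cf.\ \cite{Deng} and \cite[Lemma~3.1]{KRV}. We include a proof, since we need arbitrary multipliers and all derivatives.

\begin{Lemma}[Shilnikov problem]\label{l:shil}
Let $\delta$ be small. For all $T\ge1$, $\varphi\in\R$, $\lambda\in Q$ and $|y^s|,|y^u|\le\delta$, exactly one solution of \eqref{e:nf} starts at the angle $\varphi$, stays in $\cB$ on $[0,T]$, and has $v^s(0)=y^s$, $v^u(T)=y^u$. It satisfies
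\begin{equation}\label{e:decay}
|v^s(t)|\le\delta e^{-\alpha t},\qquad|v^u(t)|\le\delta e^{-\alpha(T-t)} .
\end{equation}
The map $\rho=(v^u(0),v^s(T))$ is smooth in $(\varphi,y^s,y^u,\lambda,T)$, and each of its partial derivatives is $O(e^{-\eta T})$.
\end{Lemma}

\begin{proof}
Put $|v|=\max\{|v^s|,|v^u|\}$, and let $\|\cdot\|$ be the supremum norm on $[0,T]$. Write the equation for $v$ as $\dot v=A_0v+N$, where $A_0=\operatorname{diag}(A^s,A^u)|_{v=0}$ and $N=O(|v|^2)$. Choose $\delta$ so that Lemma~\ref{l:coord} holds and $|D_vN|\le\alpha/4$ for $|v|\le2\delta$. By variation of constants, the linear problem $\dot\omega=A_0\omega+\sigma(t)$ with prescribed $\omega^s(0)$ and $\omega^u(T)$ has a unique solution, and
\begin{equation}\label{e:lin}
\|\omega\|\le\max\{|\omega^s(0)|,|\omega^u(T)|\}+\|\sigma\|/\alpha .
\end{equation}
Inserting $\sigma=N$ gives a contraction of the ball $\|v\|\le2\delta$ into its interior. Its fixed point satisfies \eqref{e:decay} by the inequalities in Lemma~\ref{l:coord}, and so it stays in $\cB$.

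To treat $T$ like the other data, fix $T_*\ge1$ and a smooth function $\vartheta$ with $\vartheta(0)=0$ and $\vartheta=1$ on $[1,\infty)$. For $T$ near $T_*$ replace $t$ by $t+(T-T_*)\vartheta(t)$. This gives a problem on the fixed interval $[0,T_*]$. At $T=T_*$, each derivative of its right-hand side with respect to $(v,\varphi,\lambda,T)$ is bounded independently of $t$ and $T_*$. The solution is smooth in the data by \eqref{e:lin} and the implicit function theorem. Any partial derivative $\omega$ of it, taken at $T=T_*$, solves
\[
\dot\omega=A_0\omega+D_vN\,\omega+\sigma
\]
with bounded boundary values. Here $\sigma$ is a polynomial with bounded coefficients in the derivatives of lower order. The term $D_vN\,\omega$ can be absorbed in \eqref{e:lin}. By induction, each derivative of $\rho$ is therefore bounded uniformly in $T$.

Finally we use the interpolation inequality $\|\rho\|_{C^i}\le C\|\rho\|_{C^0}^{1-i/l}\|\rho\|_{C^l}^{i/l}$, $i<l$, which holds on compact convex sets with interior \cite[Theorem~A.5]{Hor}. We apply it on the sets of data with $\varphi\in[0,4\pi]$ and $T\in[T_*,T_*+1]$, which are translates of one another. By \eqref{e:decay}, $\|\rho\|_{C^0}\le\delta e^{-\alpha T_*}$. Choosing $l$ with $\alpha(1-i/l)\ge\eta$ completes the proof.
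\end{proof}

Since $\dot\varphi=1$, the data of a one-homoclinic orbit lie in
\[
\tilde M=\{(p,T)\in M\times\R:\ \theta(p)=T\bmod2\pi\}.
\]
The projection $\pr:\tilde M\to M$ is a covering, with deck transformation $T\mapsto T+2\pi$. Let $(p,T)\in\tilde M$ and $T\ge1$. Represent $a$ as $(\varphi,y^s,0)$. Then $b$ has a unique representative $(\varphi+T,0,y^u)$. The solution from Lemma~\ref{l:shil} runs from $a_T=(\varphi,y^s,v^u(0))$ to $b_T=(\varphi+T,v^s(T),y^u)$. By uniqueness, these points do not depend on the representative of $a$. Hence $(p,T)$ is a one-homoclinic orbit if and only if
\[
e^u(\xi,\lambda)=\chi_\lambda(a_T),\qquad e^s(\zeta,\lambda)=\chi_\lambda(b_T).
\]
By \eqref{e:Phi} and Lemma~\ref{l:shil}, this coupling equation has the form
\begin{equation}\label{e:coup}
\Phi(p)+R(p,T)=0,\qquad(p,T)\in\tilde M ,
\end{equation}
where $R$ and each of its derivatives are $O(e^{-\eta T})$, uniformly for $p$ in compact sets. Note that the phase condition is now part of the definition of $\tilde M$. We never have to solve it for $T$, and for this reason no bound like $q<1$ is needed.

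\begin{proof}[Proof of Theorem~\ref{t:main}]
Choose a smooth retraction of a neighbourhood of $K$ onto $K\cong\R/\Z$. Together with $\Phi$ it forms a local diffeomorphism along $K$ that is injective on $K$, and hence a diffeomorphism near $K$. So there are coordinates
\[
p=p(r,y),\quad r\in\R/\Z,\quad y\in\R^{2n},\ |y|\le d,\qquad\text{with}\quad\Phi(p(r,y))=y,\quad p(r,0)=c(r).
\]
Let $U=\{|y|<d\}$. Extend $\Theta$ to a lift $\Theta(r,y)$ of $\theta$, and take $d$ so small that $|\Theta(r,y)-\Theta(r)|<1$. The points of $\pr^{-1}(U)$ are
\[
\big(p(r,y),\ \Theta(r,y)+2\pi j\big),\qquad r\in\R,\quad|y|<d,\quad j\in\Z .
\]
Two of them coincide exactly if they have the same $y$ and $(r',j')=(r+i,j-iw)$ for some $i\in\Z$. In these coordinates \eqref{e:coup} reads
\[
y=-R\big(p(r,y),\Theta(r,y)+2\pi j\big).
\]
The right-hand side and each of its derivatives in $(r,y)$ are $O(e^{-\eta\tau^j(r)})$. If $\tau^j(r)>T_0$ and $T_0$ is large, it is a contraction of the ball $|y|\le d$ into its interior. The unique fixed point $y^j(r)$ is smooth. Implicit differentiation shows that $y^j$ and each of its derivatives are $O(e^{-\eta\tau^j(r)})$. Let $H^j(r)$ be the corresponding point of $\tilde M$. Then (i) and (ii) hold.

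Let $w\ge1$. Each pair $(r,j)$ is equivalent to exactly one pair with $0\le j<w$. For these $j$ we have $\tau^j(r)\to\infty$ as $r\to\infty$, while $\tau^j$ is bounded above on every half-line $r\le r_0$. Together with (ii) this proves (iii). If $w=0$, then $\tau^j$ is periodic. So $H^j$ is defined on all of $\R/\Z$ for large $j$, and (iv) follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:shape}]
There are fixed small intervals around the critical points of the periodic function $\Lambda_2$ on which $|\Lambda_2''|$ is bounded away from zero. Outside them $|\Lambda_2'|$ is bounded away from zero. The claim follows from Theorem~\ref{t:main}\,(ii), applied to derivatives up to order two.
\end{proof}

\section{Negative Floquet multipliers}\label{s:neg}

In $\R^3$, negative multipliers lead to two snaking curves \cite[Theorem~4.1]{KRV}. This is an instance of a parity rule that holds in every dimension.

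\begin{Theorem}\label{t:parity}
If $P$ is nonorientable, then the winding number of every regular loop is even. In particular, no regular loop generates a single snaking curve.
\end{Theorem}

\begin{proof}
The product $S^{in}\times(0,\infty)$ is diffeomorphic to the complement of the zero section in the bundle $(\R\times\R^{n_s})/\!\sim$. Hence transport along a closed path in $S^{in}$ on which $\varphi$ winds $i$ times multiplies the orientation by $(\det\iota)^i$. The same holds for $S^{out}$, and the other factors of $M$ are orientable. So a closed path in $M$ on which $\varphi(a)$ and $\varphi(b)$ wind $i$ and $i'$ times multiplies the orientation by $(\det\iota)^{i+i'}=(\det\iota)^{i'-i}$. Here $i'-i$ is the winding number of $\theta$.

By the proof of Theorem~\ref{t:main}, a regular loop has a neighbourhood diffeomorphic to the product of a circle and a ball. This is orientable, and therefore $(\det\iota)^w=1$.
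\end{proof}

The proof also shows that an isolating neighbourhood $U$ is orientable if and only if $P$ is orientable or $m(U)$ is even. If $n=3$ and $P$ is nonorientable, then $S^{in}$ and $S^{out}$ are circles that cover $S^1$ twice, so $m(U)$ is even.

\section{Snaking without transversality}\label{s:deg}

We use the Brouwer degree of a continuous map between oriented manifolds of equal dimension, at a point with compact preimage \cite[Section~VIII.4]{Dold}. It is additive, and it is invariant under homotopies of the map and the point during which the preimages stay in a compact set. We also use the {\sl separation lemma} \cite[Chapter~I]{Why}: if no component of a compact metric space meets both of two disjoint closed sets, then the space splits into two disjoint compact parts, one containing each set. The following lemma is a form of the Leray--Schauder principle.

\begin{Lemma}\label{l:LS}
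Let $V$ be an oriented manifold of dimension $l+1$, and let $(\Psi,T):V\to\R^l\times\R$ be continuous. Suppose that $T$ is proper on $\cZ=\{\Psi=0,\ T\ge T_0\}$ and that $\deg((\Psi,T),V,(0,T_0))\ne0$. Then $T$ takes every value in $[T_0,\infty)$ on some component of $\cZ$.
\end{Lemma}

\begin{proof}
Otherwise every component $C$ that meets $\cZ_0=\cZ\cap\{T=T_0\}$ is compact. Take $T_1>\max_CT$ and apply the separation lemma in $\cZ\cap\{T\le T_1\}$ to $C$ and $\cZ\cap\{T=T_1\}$. This gives a compact neighbourhood of $C$ that is open in $\cZ$. Finitely many of these cover $\cZ_0$. Let $\cZ'$ be their union, and choose an open set $V'$ with $V'\cap\cZ=\cZ'$. Since $\cZ'$ is compact, $\deg((\Psi,T),V',(0,t))$ is constant for $t\ge T_0$ and vanishes for large $t$. At $t=T_0$ it equals the degree on $V$, a contradiction.
\end{proof}

The next lemma provides deformations. Let $K^{in}$ and $K^{out}$ be the sets of pairs $(a,\lambda)$ and $(b,\lambda)$ that occur in an isolated set of cycles $K$.

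\begin{Lemma}\label{l:box}
Let $Y^{in}_\varepsilon$ and $Y^{out}_\varepsilon$ be $\lambda$-dependent vector fields on $\Sigma^{in}$ and $\Sigma^{out}$, linear in $\varepsilon$ and supported sufficiently close to $K^{in}$ and $K^{out}$. Then there is a deformation that leaves $f$ unchanged on $\cB$ and near $E$, and that moves the traces of $W^u(E)$ in $\Sigma^{in}$ and of $W^s(E)$ in $\Sigma^{out}$, near $K$, by the time-one maps of these fields.
\end{Lemma}

\begin{proof}
Use flow-box coordinates with base $\Sigma^{out}$ and time $0<t<3t_1$, where $t_1$ is small. Put $f_\varepsilon=f-\beta(t)Y^{out}_\varepsilon$, where $\beta$ has support in $(t_1,2t_1)$ and integral one. An orbit that leaves $\Sigma^{out}$ at some point then continues as the old orbit through the preimage of that point under the time-one map. Proceed likewise in front of $\Sigma^{in}$.

It remains to check that the modified regions are not crossed at other times. A connecting orbit meets $S^{in}\cup S^{out}$ only once. So the compact set of arcs $F_\lambda^{[t_1,2t_1]}(\chi_\lambda(b))\times\{\lambda\}$, $(b,\lambda)\in K^{out}$, is disjoint from the compact set formed by $E$, $P$, the EtoP connections in $K$, and the PtoE connections in $K$ after time $3t_1$. For small supports and $p$ near $K$ this disjointness persists. The same argument applies at $\Sigma^{in}$.
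\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:index}]
Let $d=\min_{\partial U}|\Phi|>0$. For large $T_0$ and small $\varepsilon$, the coupling equation of $f_\varepsilon$ has the form $\Phi(p)+R_\varepsilon(p,T)=0$, with $|R_\varepsilon|\le d/2$ for $p\in\overline U$ and $T\ge T_0-1$. For $\sigma\in[0,1]$, the zeros of $\Phi+\sigma R_\varepsilon$ with these $p$ and $T$ thus lie over the compact set $U'=\{p\in\overline U:|\Phi(p)|\le d/2\}\subset U$.

(i) If $m=0$, then $\theta$ has a lift $\Theta:U\to\R$. The function $T-\Theta(p)$ takes values in $2\pi\Z$, so it is constant on connected subsets of $\cH(U,T_0)$. As $\Theta$ is bounded on $U'$, the flight time is bounded on each of them.

(ii) Give each component $V$ of $\pr^{-1}(U)$ the orientation induced by $\pr$, and put
\[
d_V=\deg\big((\Phi\circ\pr,T),V,(0,t)\big).
\]
This number does not depend on $t$. The deck transformations permute the components transitively and shift $t$, so all $d_V$ are equal. Further, $\pr$ maps $\{|T-t|<\pi\}$ diffeomorphically onto $\{\theta\ne t+\pi\}$. Hence $\ind K=\sum_Vd_V$, with only finitely many nonzero terms. For $m=0$ there are infinitely many components, which forces $\ind K=0$. So $m\ge1$, there are $m$ components, and $d_V=\ind K/m\ne0$.

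The homotopy $\Phi+\sigma R_\varepsilon$ shows that $(\Phi+R_\varepsilon,T)$ has degree $d_V$ on $V\cap\{T>T_0-1\}$ at $(0,T_0)$. Since $U'$ is compact, $T$ is proper on the set of zeros with $T\ge T_0$. Lemma~\ref{l:LS} gives the required connected set in each of the $m$ components.

(iii) In Lemma~\ref{l:box} take linear combinations, with independent coefficients $\varepsilon_i$, of finitely many fields that span the tangent spaces of the sections along $K^{in}$ and $K^{out}$. Along $K\times\{0\}$, the $\varepsilon$-derivative of $\Phi_\varepsilon(p)$ then has range $T\Sigma^{in}\times T\Sigma^{out}$. The derivatives in $\xi$ and $\zeta$ supply the two flow directions. So $(p,\varepsilon)\mapsto\Phi_\varepsilon(p)$ is a submersion near $K\times\{0\}$. For small $\varepsilon$, all zeros in $\overline U$ are close to $K$. By the parametric form of Sard's theorem, zero is a regular value of $\Phi_\varepsilon|_U$ for almost all small $\varepsilon$. The zero set is then a compact one-dimensional manifold.
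\end{proof}

\section{Snaking and nonsnaking for a one-dimensional unstable manifold}\label{s:one}

We now specialise to the geometry of \cite{KRV}, but we keep $n$ arbitrary. Let $0\in\interior J_1$.

\begin{Hypothesis}\label{h:one}
\begin{enumerate}
\item We have $k=n_u=1$. There is a smooth function $\xi(\lambda)$ such that $e^u(\xi(\lambda),\lambda)$ lies in the interior of $\Sigma^{in}$ for all $\lambda\in Q$. Let $(h^c,h^s,h^u):Q\to\R\times\R^{n_s}\times\R$ be smooth coordinates of this point.
\item For all $\lambda_2$ we have $h^u(0,\lambda_2)=0$ and $h^u_{\lambda_1}(0,\lambda_2)\ne0$.
\end{enumerate}
\end{Hypothesis}

Let $e^{2\pi\alpha^u(\lambda)}$ be the modulus of the unstable multiplier. On $v^u$, the map $\iota$ is multiplication by the sign of this multiplier, and we write $\iota=\pm1$ accordingly. The points $b(\varphi)=(\varphi,0,\delta)$ form a component of $S^{out}$. It is parametrised by $\mathbb S=\R/2\pi m_0\Z$, where $m_0=1$ if $\iota=1$ and $m_0=2$ if $\iota=-1$. If there is a second component, it is treated by changing the sign of $v^u$.

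Let $K$ be a nonempty connected isolated set of cycles with $\xi=\xi(\lambda)$ and $b=b(\varphi)$. Since $W^s(E)$ is a hypersurface, we can pull back a defining function of $W^s_{loc}(E)$ by the flow over a fixed large time. This gives a regular defining function $G(\cdot,\lambda)$ of the relevant piece of $W^s(E)$ near $K^{out}$. Put $g(\varphi,\lambda)=G(b(\varphi),\lambda)$. We do not assume that $W^s(E)\cap\Sigma^{out}$ is a graph.

Near $K$ the cycles are the zeros of $(h^u,g)$ in $\mathbb S\times Q$, and their phase is $\varphi-h^c(\lambda)$. The one-homoclinic orbits are given by
\begin{equation}\label{e:red}
h^u(\lambda)-v^u(0)=0,\qquad G(b_T,\lambda)=0,\qquad T=\varphi-h^c(\lambda)+2\pi j ,
\end{equation}
where $v$ solves the Shilnikov problem with initial angle $h^c(\lambda)$, $y^s=h^s(\lambda)$ and $y^u=\iota^j\delta$. This is again of the form \eqref{e:coup}, with $(h^u,g)$ in place of $\Phi$, so the arguments of Sections~\ref{s:ana} and~\ref{s:deg} apply to it.

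Along $K$, the derivative of $\Phi$ in $(\xi,a,\zeta)$ is an isomorphism onto $TW^s(P)\times TW^s(E)$, which is the common kernel of $dv^u$ and $dG$. Thus $(h^u,g)$ arises from $\Phi$ by a Lyapunov--Schmidt reduction, and both maps have the same regular zeros. Near $K$ the winding numbers of $\theta$ are multiples of $m_0$, so the index is defined. The determinant of the above isomorphism has constant sign on the connected set $K$. Therefore the reduction changes the index at most by a sign. So far we have used only Hypothesis~\ref{h:one}\,(i).

Assume now also (ii), and let $K$ lie in $\{\lambda_1=0\}$. Then $K$ is an isolated continuum of zeros of $g_0(\varphi,\lambda_2)=g(\varphi,0,\lambda_2)$ in the cylinder $\mathbb S\times\interior J_2$. Choose a compact connected surface $D$ with boundary in this cylinder that is a neighbourhood of $K$ and contains no other zeros. By the Jordan--Schoenflies theorem, either $D$ lies in a disc, or exactly two of its boundary circles go around the cylinder. We say that {\sl $W^u(P)$ passes through $W^s(E)$ along $K$} if the second case occurs and $g_0$ has opposite signs on these two circles.

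\begin{Theorem}\label{t:iff}
Assume Hypotheses~\ref{h:gen} and~\ref{h:one}, and let $K$ be as above. The following are equivalent.
\begin{enumerate}
\item $K$ snakes stably.
\item $\ind K\ne0$.
\item $W^u(P)$ passes through $W^s(E)$ along $K$.
\end{enumerate}
If they hold, there are at least $m_0$ disjoint unbounded continua of one-homoclinic orbits. If they fail, there is a deformation such that, for almost all small $\varepsilon>0$, all one-homoclinic orbits near $K$ with large flight time lie on isolas.
\end{Theorem}

\begin{proof}
Assume (iii). We use the isolating neighbourhood given by $(\varphi,\lambda_2)\in\interior D$ and small $|\lambda_1|$. It has $m=m_0$. On it $h^u$ is a nonvanishing multiple of $\lambda_1$, so we can deform $(h^u,g,\varphi-h^c)$ into $(\pm\lambda_1,g_0,\varphi)$ without changing the zeros of the first two components. Hence, up to sign, $\ind K$ is the degree of $(g_0,\varphi\bmod2\pi)$ on $D$.

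Take a regular value $\varepsilon$ of $g_0$ close to zero. This degree is then, up to sign, the total winding number of $\varphi\bmod2\pi$ along $\{g_0=\varepsilon\}$, oriented as part of the boundary of $\{g_0\le\varepsilon\}$. The rest of that boundary consists of the circles of $\partial D$ on which $g_0<0$, and exactly one of them goes around the cylinder. The total winding number of a boundary vanishes, so $\ind K=\pm m_0$. This is (ii). Theorem~\ref{t:index} now gives (i) and the number of continua.

Assume that (iii) fails. If two circles of $\partial D$ go around the cylinder, we choose the sign of $G$ so that $g_0>0$ on both. Since $W^s(E)$ is transversal to $\Sigma^{out}$, there is a field $Y$ on $\Sigma^{out}$ with $dG(Y)=-1$ near $K^{out}$. Lemma~\ref{l:box} with $Y^{out}_\varepsilon=\varepsilon Y$ and $Y^{in}_\varepsilon=0$ replaces $g$ by $g+\varepsilon$ near $K$ and leaves $h^u$ unchanged. For almost all small $\varepsilon>0$ the new cycles form finitely many regular loops, namely the circles of $\{g_0=-\varepsilon\}$ in $D$.

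We claim that none of them goes around the cylinder. This is clear if $D$ lies in a disc. Otherwise let $D^\pm$ be the components of $D\setminus K$ that contain the two distinguished boundary circles. On them $g_0>0$. Their closures meet $K$, because $D$ is connected. So $D^-\cup K\cup D^+$ is a connected set which joins the two circles and on which $g_0\ge0$. A circle in $\interior D$ that goes around the cylinder separates the two boundary circles, so it meets this set. This proves the claim.

Since $h^c$ is real-valued, all these loops have $w=0$. By Theorem~\ref{t:main} they generate only isolas, and (i) fails.
\end{proof}

For regular loops we also obtain the leading term of $\lambda_1$.

\begin{Corollary}\label{c:exp}
Assume Hypotheses~\ref{h:gen} and~\ref{h:one}, and let $K$ be a regular loop, parametrised by $(\varphi(r),\Lambda_2(r))$. Then $w=m_0$ if $K$ goes around the cylinder, and $w=0$ otherwise. With $\tau^j(r)=\varphi(r)-h^c(0,\Lambda_2(r))+2\pi j$ and a positive periodic function $\hat a$,
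\begin{align*}
\Lambda^j_1(r)&=\frac{\iota^j\,\hat a(r)}{h^u_{\lambda_1}(0,\Lambda_2(r))}\,e^{-\alpha^u(0,\Lambda_2(r))\tau^j(r)}\big(1+O(e^{-\eta\tau^j(r)})\big),\\
\Lambda^j_2(r)&=\Lambda_2(r)+O(e^{-\eta\tau^j(r)}).
\end{align*}
\end{Corollary}

\begin{proof}
An embedded circle in a cylinder goes around it at most once, which gives the value of $w$. The formula for $\Lambda_2^j$ is part of Theorem~\ref{t:main}.

Since $v^u$ is scalar, $v^u(0)=\iota^j\delta\exp(-\int_0^TA^u\,dt)$. Let $v^s_*$ be the solution in $\{v^u=0\}$ that starts at $a$, and let $v^u_*$ be the solution in $\{v^s=0\}$ that reaches $b$ at time $T$. By \eqref{e:decay}, $|v^s||v^u|\le\delta^2e^{-\alpha T}$. By \eqref{e:nf}, setting $v^u=0$ in the equation for $v^s$ changes its right-hand side by $O(|v^s||v^u|)$, and vice versa. So \eqref{e:lin} shows that $v^s-v^s_*$ and $v^u-v^u_*$ are $O(e^{-\alpha T})$ on $[0,T]$. Suppressing the angle and $\lambda$, we obtain
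\[
A^u(v^s,v^u)=A^u(0,0)+[A^u(v^s_*,0)-A^u(0,0)]+[A^u(0,v^u_*)-A^u(0,0)]+O(e^{-\alpha T}).
\]
The integral of the first term is $\alpha^u(\lambda)T$ plus a smooth function of $(a,b,\lambda)$. The two brackets decay exponentially, together with their derivatives in the data, and we extend their integrals to half-lines. Hence there is a smooth function $I$ with
\[
\int_0^TA^u\,dt=\alpha^u(\lambda)T+I(a,b,\lambda)+O(Te^{-\alpha T}).
\]
Insert this and $h^u=\lambda_1(h^u_{\lambda_1}(0,\lambda_2)+O(\lambda_1))$ into the first equation of \eqref{e:red}. Then apply Theorem~\ref{t:main}\,(ii) with an exponent in $(\eta,\alpha)$, which absorbs the factors $T$. This gives the claim, with $\hat a=\delta e^{-I}$ evaluated at $c(r)$.
\end{proof}

The hypotheses of Theorems~2.1, 4.1 and~5.1 of \cite{KRV} give regular loops with $w=1$, $w=2$ and $w=0$, respectively. To see the role of $q<1$, let $K$ be a graph $\lambda_2=z(\varphi)$. Along the snaking curve,
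\[
\frac{dT}{d\varphi}=1-\frac d{d\varphi}h^c(0,z(\varphi))+O(e^{-\eta T}).
\]
If $\frac d{d\varphi}h^c(0,z(\varphi))<1$ everywhere, the curve can be parametrised by $T$. Corollary~\ref{c:exp} then gives the formulas of \cite[Theorem~2.1]{KRV}, whose flight time $2L$ differs from $T$ by an exponentially small term. If this derivative exceeds one somewhere, then arbitrarily large flight times occur at least three times. The parametrisation by flight time is lost in that case, but the snaking curve persists.

\section{Verification of the hypotheses in a model equation}\label{s:model}

Let $\kappa:\R\to[0,1]$ be smooth, with $\kappa=0$ on $(-\infty,0]$ and $\kappa=1$ on $[\frac14,\infty)$. Let $\beta\ge0$ be a nonzero smooth function supported in $(-\frac12,\frac12)$. For $(x_1,x_2,Z)\in\R^2\times\mathbb C$ and $\lambda\in Q=[-2,2]^2$ consider
\begin{equation}\label{e:model}
\begin{aligned}
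\dot x_1&=x_2,\\
\dot x_2&=-x_1+x_1^3+\gamma\,\beta(x_1)\,x_2\,[\kappa(x_2)\mu_1(\lambda)+\kappa(-x_2)\mu_2(Z,\lambda)],\\
\dot Z&=\kappa(x_1-\tfrac12)(1+\ri-|Z|^2)Z-\kappa(-x_1-\tfrac12)Z+\beta(x_1)\kappa(x_2)\nu(\lambda).
\end{aligned}
\end{equation}
The smooth real functions $\mu_1,\mu_2$ and the smooth complex function $\nu$ are at our disposal, and $\gamma>0$ is small. The equilibrium $E=(-1,0,0)$ has the eigenvalues $\pm\sqrt2,-1,-1$. The periodic orbit $P=\{(1,0)\}\times\{|Z|=1\}$ has period $2\pi$ and the nontrivial exponents $\pm\sqrt2,-2$. So $k=n_u=1$, and $P$ is orientable. Near $P$ we use coordinates that respect the rotations of $Z$.

Outside the strip $|x_1|<\frac12$ the energy $\frac12x_2^2+\frac12x_1^2-\frac14x_1^4$ is conserved. Its level $\frac14$ contains the separatrices $x_2=\pm(1-x_1^2)/\sqrt2$, on which $|x_2|>\frac14$ inside the strip.
\begin{itemize}
\item The branch of $W^u(E)$ along the upper separatrix enters the strip with $Z=0$. It leaves with $Z=\nu\int\beta\,dt$, having gained the energy $\gamma\mu_1\int\beta x_2^2\,dt$. For $\nu\ne0$ it tends to $P$ exactly if this gain is zero.
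\item After a shift of $\varphi$, the orbit of $W^u(P)$ through $b(\varphi)$ along the lower separatrix enters the strip with $Z=e^{\ri\varphi}$. There $Z$ stays constant, and the energy gain is $\gamma\mu_2(e^{\ri\varphi},\lambda)\int\beta x_2^2\,dt$. The orbit tends to $E$ exactly if this gain is zero.
\end{itemize}
Thus, where $\nu\neq0$, the reduction of Section~\ref{s:one} applies, and $h^u$ and $g$ are smooth nonvanishing multiples of $\mu_1(\lambda)$ and $\mu_2(e^{\ri\varphi},\lambda)$. For cycles with $|\nu|=1$, rotational symmetry gives $\theta=\varphi-\arg\nu(\lambda)+\text{const}$.

\subsubsection*{Every winding number occurs}
For an integer $w\ge0$ take $\mu_1=|\lambda|^2-1$, $\mu_2=\operatorname{Im}Z$ and $\nu=(\lambda_1+\ri\lambda_2)^w$. Then $\{\varphi=0,\ |\lambda|=1\}$ is a regular loop with winding number $w$. For $w\ge1$ it generates exactly $w$ curves that spiral towards the unit circle.

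\subsubsection*{Snaking with a large phase speed}
Take $\mu_1=\lambda_1$, $\mu_2=\operatorname{Im}Z-\lambda_2$ and $\nu=e^{\ri q\lambda_2}$ with $q>0$. Then $\{\lambda_1=0,\ \lambda_2=\sin\varphi\}$ is a regular loop, with $\theta=\varphi-q\sin\varphi+\text{const}$. There is exactly one snaking curve for every $q$. For $q>1$ the flight time is not monotone along it.

\subsubsection*{Stable snaking with index zero}
The last example shows that Hypothesis~\ref{h:one}\,(ii) cannot be omitted from the equivalence of (i) and (ii) in Theorem~\ref{t:iff}. We join two circles of cycles with opposite indices by an arc whose image in the parameter plane crosses itself. Homoclinic curves cannot cross there, and this keeps the two contributions from cancelling.

\begin{Theorem}\label{t:counter}
There is a family \eqref{e:model} with a connected isolated set of cycles $K$ such that $\ind K=0$ and $K$ snakes stably.
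\end{Theorem}

\begin{proof}
Choose a smooth path $\ell:[0,1]\to\interior Q$ from $(0,-1)$ to $(0,1)$ that otherwise stays in $|\lambda_2|<1$. We require that it maps two disjoint closed intervals $I_1,I_2\subset(0,1)$ diffeomorphically onto a horizontal and a vertical segment that cross at their midpoints. Let $\mathcal A=\{(\varphi,\ell(\varphi)):0\le\varphi\le1\}\subset S^1\times Q$. Take smooth functions $\sigma_1(\lambda)\ge0$ and $\sigma_2(\varphi,\lambda)\ge0$ whose zero sets are $\ell([0,1])$ and $\mathcal A$, and put
\[
\nu=1,\qquad\mu_1=\lambda_1\sigma_1(\lambda),\qquad\mu_2(e^{\ri\varphi},\lambda)=(\lambda_2^2-1)\sigma_2(\varphi,\lambda).
\]
The common zeros of $\mu_1$ and $\mu_2$ form the connected set
\[
K=C_-\cup\mathcal A\cup C_+,\qquad C_\pm=S^1\times\{(0,\pm1)\}.
\]
On $K$ the angle $h^c$ is constant. Let $\theta_0$ be the phase that belongs to $\varphi=\pi$. It is attained at one point of $C_+$, at one point of $C_-$, and nowhere else on $K$. Near these two points we deform the nonvanishing factors into $\pm1$, the function $h^c$ into a constant, and $\sigma_1,\sigma_2$ linearly into $1$. No new zeros appear. The resulting map $(\lambda_1,\lambda_2^2-1,\varphi)$ has local degrees $1$ and $-1$. Hence $\ind K=0$.

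Now consider any deformation. Let $\varepsilon$ be small, let $T_0\equiv\theta_0\bmod2\pi$ be large, and put $\cH=\cH(U,T_0)$. On $\cH$ the pair $(\varphi,\lambda)$ is as close to $K$ as we wish. Let $\cH_i$ be the part of $\cH$ on which $\varphi\in I_i$ and $\lambda$ is close to $\ell(\varphi)$.

Suppose that, for both $i=1$ and $i=2$, the set $\cH_i$ contains a continuum on which $\varphi$ attains both endpoints of $I_i$. The projections of these continua to $Q$ cross a small square, one from left to right and one from bottom to top. So they have a common point $\lambda$. At this $\lambda$, the same branch of the one-dimensional manifold $W^u(E)$ would be a one-homoclinic orbit with two different sets of data. This is impossible. Fix $i$ such that $\cH_i$ contains no such continuum.

The set $\cH_i$ is a locally finite union of disjoint compact sets, one for each $j$ in \eqref{e:red}. Apply the separation lemma to each of them. It splits $\cH_i$ into two disjoint closed sets, one containing the points with $\varphi=\min I_i$ and the other those with $\varphi=\max I_i$. Removing the part of $\mathcal A$ over $I_i$ splits $K$ into a piece containing $C_-$ and a piece containing $C_+$. Add the remaining points of $\cH$ near the first piece to the first set, and those near the second piece to the second set. This writes $\cH$ as a disjoint union of closed sets $\cH^-$ and $\cH^+$.

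The points of $\cH^+$ with $T=T_0$ are exactly the solutions with $T=T_0$ near the point $\varphi=\pi$ of $C_+$. By homotopy invariance their total degree is $\pm1$. Apply Lemma~\ref{l:LS} on an open set $V$ with $V\cap\cH=\cH^+$. It gives a connected subset of $\cH$ on which $T$ is unbounded. As $T_0$ can be taken arbitrarily large, $K$ snakes stably.
\end{proof}

\section{Discussion and conclusion}

For a generic two-parameter family, one integer decides how the one-homoclinic orbits near a compact component of EtoP cycles are organised. The dimension of the phase space, the Morse indices and the shape of the loop play no role in this, and the multipliers enter only through a parity rule. The integer can be read off from a numerical continuation of the two connections by recording the angles at which they meet a tube around $P$. Once the loop is known to be regular, no bound on the speed of these angles has to be checked.

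For degenerate sets of cycles a nonzero index is sufficient for stable snaking. It is also necessary in the geometry of \cite{KRV}, but not in general. We do not have a necessary and sufficient condition for all degenerate sets, and Theorem~\ref{t:counter} shows that such a condition must take into account how the cycles project to the parameter plane. For nonorientable isolating neighbourhoods we obtain only the generic statement. Homoclinic orbits that follow the cycle several times require an additional analysis near $E$ and are not treated here.

\begin{thebibliography}{99}
\bibitem{ABC} T.~Aougab, M.~Beck, P.~Carter, S.~Desai, B.~Sandstede, M.~Stadt and A.~Wheeler. Isolas versus snaking of localized rolls. {\em J. Dynam. Differential Equations} 31 (2019).
\bibitem{BKLSW} M.~Beck, J.~Knobloch, D.~J.~B.~Lloyd, B.~Sandstede and T.~Wagenknecht. Snakes, ladders, and isolas of localized patterns. {\em SIAM J. Math. Anal.} 41 (2009).
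\bibitem{BDL} J.~B.~van den Berg, G.~W.~Duchesne and J.-P.~Lessard. From heteroclinic loops to homoclinic snaking in reversible systems: rigorous forcing through computer-assisted proofs. arXiv:2507.16798.
\bibitem{CKKOR} A.~R.~Champneys, V.~Kirk, E.~Knobloch, B.~E.~Oldeman and J.~D.~M.~Rademacher. Unfolding a tangent equilibrium-to-periodic heteroclinic cycle. {\em SIAM J. Appl. Dyn. Syst.} 8 (2009).
\bibitem{Deng} B.~Deng. The \v Sil'nikov problem, exponential expansion, strong $\lambda$-lemma, $C^1$-linearization, and homoclinic bifurcation. {\em J. Differential Equations} 79 (1989).
\bibitem{Dold} A.~Dold. {\em Lectures on Algebraic Topology}. Springer, 1972.
\bibitem{Hor} L.~H\"ormander. The boundary problems of physical geodesy. {\em Arch. Rational Mech. Anal.} 62 (1976).
\bibitem{KR} J.~Knobloch and T.~Rie{\ss}. Lin's method for heteroclinic chains involving periodic orbits. {\em Nonlinearity} 23 (2010).
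\bibitem{KRV} J.~Knobloch, T.~Rie{\ss} and M.~Vielitz. Nonreversible homoclinic snaking. {\em Dyn. Syst.} 26 (2011). Numbering as in arXiv:1011.6546.
\bibitem{KV} J.~Knobloch and M.~Vielitz. Non-conservative perturbations of homoclinic snaking scenarios. {\em J. Differential Equations} 260 (2016).
\bibitem{KrR} B.~Krauskopf and T.~Rie{\ss}. A Lin's method approach to finding and continuing heteroclinic connections involving periodic orbits. {\em Nonlinearity} 21 (2008).
\bibitem{LS} J.~Leray and J.~Schauder. Topologie et \'equations fonctionnelles. {\em Ann. Sci. \'Ecole Norm. Sup.} 51 (1934).
\bibitem{Rad05} J.~D.~M.~Rademacher. Homoclinic orbits near heteroclinic cycles with one equilibrium and one periodic orbit. {\em J. Differential Equations} 218 (2005).
\bibitem{Rad10} J.~D.~M.~Rademacher. Lyapunov--Schmidt reduction for unfolding heteroclinic networks of equilibria and periodic orbits with tangencies. {\em J. Differential Equations} 249 (2010).
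\bibitem{San} B.~Sandstede. Branches of localized patterned states. arXiv:2507.12277.
\bibitem{SX} B.~Sandstede and Y.~Xu. Snakes and isolas in non-reversible conservative systems. {\em Dyn. Syst.} 27 (2012).
\bibitem{Vie} M.~Vielitz. Dissertation, Technische Universit\"at Ilmenau.
\bibitem{Why} G.~T.~Whyburn. {\em Topological Analysis}. Princeton University Press, 1958.
\end{thebibliography}

\end{document}
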